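\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\cH{\mathcal{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Intersective polynomials at the primes]{Intersective polynomials at the primes and the exponent of simultaneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Spencer showed that, under a necessary local condition, $l$ real linear combinations of given integer polynomials are simultaneously within $O(N^{-\theta})$ of integers at some prime $p\le N$. We prove that one may take $\theta=1/(3d^2l)$, where $d$ is the larger of the maximal degree and an absolute constant. The order of magnitude in $l$ is best possible.
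\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_l$ be real polynomials of degree at most $d$ that vanish at $0$, and let $\|\cdot\|$ be the distance to the nearest integer. One asks for exponents $\theta$ such that
\[
\min_{1\le n\le N}\max_{1\le i\le l}\|f_i(n)\|\ll N^{-\theta}
\]
uniformly in the coefficients. The lattice method of Schmidt \cite{schmidt} gives $\theta$ of order $l^{-2}$. Maynard \cite{maynard} reached the correct order $c_d/l$, and Lau \cite{lau} showed that every $\theta<1/(10.5\,d(d-1)l)$ is admissible. For $l=1$, Hu \cite{hu}, improving on Baker \cite{baker}, allows every $\theta<1/(d(d-1))$ when $d\ge6$.

L\^e and Spencer \cite{ls} studied the problem for a prime variable. Fix $h_1,\ldots,h_k\in\Z[x]$ and let $\cH$ be their span over $\R$. The relevant local condition is the following.
\begin{itemize}
\item[$(\mathrm C_l)$] Any $l$ integer linear combinations of $h_1,\ldots,h_k$ have, for each $q\ge1$, a common root modulo $q$ that is coprime to $q$.
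\end{itemize}

\begin{theorem}[{\cite[Theorem 4]{ls}}]\label{th:ls}
If $(\mathrm C_l)$ holds, then there is $\theta>0$ such that
\begin{equation}\label{eq:main}
\min_{\substack{p\le N\\ p\ \mathrm{prime}}}\ \max_{1\le i\le l}\|v_i(p)\|\ll N^{-\theta}
\end{equation}
uniformly in $N\ge2$ and $v_1,\ldots,v_l\in\cH$.
\end{theorem}

Their induction on $l$ loses a constant factor at every step, so the resulting $\theta$ is exponentially small in $l$. More is known when $k=1$. Lyall and Rice \cite{lr} obtained the order $l^{-2}$ for an integer variable. For a prime variable, the pigeonhole principle gives $\theta=c_h/l$ from a power saving in S\'ark\"ozy's theorem for the differences $h(p)$. Such a saving is due to Green \cite{green} for $h=x-1$. For nonlinear $h$ it is the subject of the preprint \cite{openai}, which relies on a zero-free half-plane for Dirichlet $L$-functions and has an exponent depending on $h$.

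Our main result covers every system in Theorem \ref{th:ls}.

\begin{theorem}\label{th:main}
There is an absolute constant $d_0$ with the following property. If $d\ge d_0$, and $h_1,\ldots,h_k$ have degree at most $d$ and satisfy $(\mathrm C_l)$, then \eqref{eq:main} holds with
\[
\theta=\frac1{3d^2l}.
\]
\end{theorem}

We say that $h_1,\ldots,h_k$ are \textit{jointly intersective of the second kind} if they have a common root in $\Z_p^\times$ for every prime $p$. For $l\ge2$ this follows from $(\mathrm C_l)$, and we deduce Theorem \ref{th:main} from a stronger statement.

\begin{theorem}\label{th:box}
Let $d\ge d_0$, and let $h_1,\ldots,h_k$ be jointly intersective of the second kind and of degree at most $d$. Let $N$ be large in terms of $d$, $l$ and the $h_j$. If $v_1,\ldots,v_l\in\cH$ and $\delta_1,\ldots,\delta_l\in(0,1]$ satisfy
\[
\delta_1\cdots\delta_l\ge N^{-1/(3d^2)},
\]
then at least $N^{1-1/d}$ primes $p\le N$ have $\|v_i(p)\|\le\delta_i$ for all $i$.
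\end{theorem}

The factor $1/l$ cannot be improved, and a better dependence on $d$ for any one value of $l$ would carry over to $l=1$.

\begin{proposition}\label{prop:sharp}
Let $\theta_l$ be the supremum of the exponents for which \eqref{eq:main} holds. Then $\theta_l\le\theta_1/l$. If no prime is a common root of the $h_j$, then $\theta_1\le1$.
\end{proposition}

\begin{example}
Take $h_j=(x-1)^j$ for $1\le j\le d$, where $d\ge d_0$. For any real polynomials $f_i$ of degree at most $d$ that vanish at $0$,
\[
\min_{p\le N}\max_{1\le i\le l}\|f_i(p-1)\|\ll N^{-1/(3d^2l)}.
\]
This exponent exceeds Lau's, although the variable is restricted to shifted primes.
\end{example}

\begin{example}
The polynomial $h=(x^3-19)(x^2+x+1)$ has a root in every $\Z_p^\times$; see \cite[Section 2]{ls}. Hence Theorem \ref{th:box} applies to any $l$ real multiples $v_i\in h\R[x]$ of degree at most $d$.
\end{example}

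\begin{remarks}\
\begin{itemize}
\item Degrees below $d_0$ are covered by taking $d=d_0$. We have not computed $d_0$. The implied constants are ineffective, because we use Siegel's theorem.
\item We do not determine the best constant in place of $1/(3d^2)$. By Proposition \ref{prop:sharp}, an order larger than $d^{-2}$ would give the same for one general polynomial, where this is not known even for an integer variable.
\item For one polynomial $f$ of degree $d\ge6$ with irrational leading coefficient, Baker's sieve argument \cite{bakerp} as sharpened in \cite{hu} gives $\|f(p)\|<p^{-\nu}$ infinitely often for every $\nu<0.4079/(d(d-1))$. That constant is larger than ours, but the statement is not uniform in $f$ or $N$.
\item The preprint \cite{hu} enters only through Lemma \ref{lem:weyl}. If one uses \cite[Theorem 4]{baker} instead and halves the number $\tau$ below, the same proof gives $6d^2$ in place of $3d^2$.
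\end{itemize}
\end{remarks}

We borrow two ideas from Maynard \cite{maynard}. One is to pass to a progression on which many frequencies become trivial. The other is to limit the number of denominators by adding rational approximations together. As in Green's work \cite{green}, the major arcs are controlled by a log-free zero density estimate.

The main difficulty is that, on a progression of modulus $q$, a polynomial phase can coincide with a Dirichlet character of conductor $q^{d+1}$. The zero density estimate is useful only if this conductor is a small power of $N$. A direct increment based on Hua's bound for complete sums allows $q$ to be as large as $N^{c/d}$, which is too large. We therefore count, in addition, the frequencies whose derivatives of high order are trivial. Together with $p$-adic stationary phase, this keeps $q$ below $N^{O(d^{-5/4})}$.

Section \ref{sec:int} discusses the local condition and Section \ref{sec:lem} collects some lemmas. The minor and major arcs are treated in Sections \ref{sec:weyl} and \ref{sec:major}. Section \ref{sec:one} contains the case $l=1$ of Theorem \ref{th:main} and the proof of Proposition \ref{prop:sharp}. Theorem \ref{th:box} is proved in Section \ref{sec:gen}.

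\medskip
\noindent\textbf{Notation.} Throughout, $d$ exceeds a large absolute constant, and $N$ and $X$ are large. Implied constants may depend on $d$, $l$, the $h_j$ and small parameters. The letter $\epsilon$ denotes an arbitrarily small positive number, which may change from line to line. We put $e(y)=e^{2\pi iy}$ and
\[
D=\lfloor d^{1/4}\rfloor,\qquad \tau=\frac{1-1/(10d)}{3d(d-1)},\qquad Q=X^{32/D},\qquad T=Q^5 .
\]
For $f=\sum_j\alpha_jx^j\in\R[x]$ let $[f]_X=\sum_{j\ge1}|\alpha_j|X^j$. For $G\in\Q_p[t]$ let $\|G\|_p$ be the largest $p$-adic absolute value of a coefficient. For $(r,q)=1$ we write
\[
E(f)=\frac{2\varphi(q)}X\sum_{\substack{X/2<p\le X\\ p\equiv r\ (\mathrm{mod}\ q)}}(\log p)\,e(f(p)).
\]

\section{On intersective polynomials of the second kind}\label{sec:int}

\subsection{Common roots}
We may assume that $h_1\neq0$. Let $\cH_\Q$ be the span of the $h_j$ over $\Q$. Under $(\mathrm C_1)$ the space $\cH_\Q$, and hence $\cH$, contains no non-zero constant. The constant term of $B\in\cH$ is therefore controlled by the other coefficients, and
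\begin{equation}\label{eq:small}
|B(y)|\le[B]_X\,\frac{y+O(1)}X\qquad(0\le y\le X).
\end{equation}

Suppose that $(\mathrm C_l)$ holds with $l\ge2$, and let $h$ be the greatest common divisor of the $h_j$. Some integer combination $g$ of the $h_j$ has $\gcd(h_1,g)=h$, because we can arrange that $g/h$ vanishes at no root of $h_1/h$. By compactness, $h_1$ and $g$ have a common root in each $\Z_p^\times$, and this is a root of $h$. Thus the $h_j$ are jointly intersective of the second kind, as is noted in \cite[Proposition 1]{ls}. In particular, Theorem \ref{th:box} implies Theorem \ref{th:main} for $l\ge2$.

\subsection{Denominators along a progression}
Assume that the $h_j$ have common roots $z_p\in\Z_p^\times$. For each $q$, fix an integer $r_q$ with $r_q\equiv z_p\pmod{q\Z_p}$ for all $p$. For $R\in\Q[x]$ of degree at most $d$, put
\[
G_{R,q}(t)=q\,(r_q+qt)\,R'(r_q+qt).
\]
Let $\sigma_q(R)$ be the order of $G_{R,q}$ in the group $\Q[t]/\Z[t]$, and let $\sigma_q^+(R)$ be the order of its $D$-th derivative. Then $\sigma_q^+(R)\mid\sigma_q(R)$, and $\sigma_q(R_1\pm R_2)$ divides $\lcm(\sigma_q(R_1),\sigma_q(R_2))$. The same holds for $\sigma_q^+$.

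\begin{lemma}\label{lem:den}
Let $u\ge1$ be an integer.
\begin{enumerate}
\item[(a)] We have $\sigma_{qu}(R)\mid\sigma_q(R)$, $\sigma^+_{qu}(R)\mid\sigma^+_q(R)$ and $\sigma_q(R)\mid u^{d+1}\sigma_{qu}(R)$. If $\sigma_q(R)\mid u$, then $\sigma_{qu}(R)=1$. If $\sigma_q^+(R)\mid u^D$, then $\sigma_{qu}^+(R)=1$.
\item[(b)] We have $q^{d+1}\sigma_q(R)\,xR'\in\Z[x]$. Suppose that $q^{d+1}\le X^{1/10}$ and $[R]_X\le X^{1/4}$. If $\sigma_q(R)\le X^{1/2}$, then $R$ is constant. If $\sigma^+_q(R)\le X^{1/2}$, then $(xR')^{(D)}=0$, and so $\sigma_q^+(R)=1$.
\item[(c)] If $R\in\cH_\Q$ and $d!\,\sigma_q(R)\mid u$, then $R(n)\in\Z$ for all $n\equiv r_{qu}\pmod{qu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the identity $G_{R,qu}(t)=uG_{R,q}(t_0+ut)$, where $t_0=(r_{qu}-r_q)/q\in\Z$.

Substituting $t=(x-r_q)/q$ shows that $q^{d+1}\sigma_q(R)\,xR'$ and $q^{d+1}\sigma^+_q(R)\,(xR')^{(D)}$ lie in $\Z[x]$. Under the respective hypotheses of (b), their coefficients are $O(X^{-3/20})$ and so vanish.

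For (c), the polynomial $r_q+qt$ is primitive, so Gauss's lemma gives $\sigma_q(R)\frac d{dt}R(r_q+qt)\in\Z[t]$. Hence $u\,(R(r_q+qt)-R(r_q))\in\Z[t]$. The values of $t$ corresponding to $n$ and $z_p$ are congruent modulo $u\Z_p$. Thus $R(n)=R(n)-R(z_p)\in\Z_p$ for every $p$.
\end{proof}

\section{Preparatory lemmas}\label{sec:lem}

\begin{lemma}[{\cite[Theorem 1.3]{hu}}]\label{lem:weyl}
Let $L$ be large in terms of $d$ and $\epsilon$, and suppose that
\[
\Bigl|\sum_{n\le L}e(\alpha_1n+\cdots+\alpha_dn^d)\Bigr|\ge A>L^{1-1/(d(d-1))+\epsilon}.
\]
Then there is a positive integer $s\ll L^\epsilon(L/A)^d$ with $\|s\alpha_j\|\ll L^{\epsilon-j}(L/A)^d$ for $1\le j\le d$.
\end{lemma}

Let $\mathcal Z$ be the multiset of all $(\chi,\rho)$ such that $\chi$ is a primitive character of conductor at most $T$, and $\rho=\beta+i\gamma$ is a zero of $L(\cdot,\chi)$ with $\beta>1/2$ and $|\gamma|\le T$. For a suitable absolute constant $0<c_1<1$, at most one member of $\mathcal Z$ has $\beta>1-c_1/\log T$. If it exists, we call it \textit{exceptional} and write it as $(\chi_1,\beta_1)$; both $\chi_1$ and $\beta_1$ are then real. Put $\lambda=(1-\beta_1)\log T$ in this case, and $\lambda=1$ otherwise. Siegel's theorem gives $\lambda\gg X^{-\epsilon}$.

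\begin{lemma}\label{lem:zeros}
The sum of $(X/2)^{\beta-1}$ over the non-exceptional members of $\mathcal Z$ is at most $\lambda/16$.
\end{lemma}

\begin{proof}
By Bombieri's log-free density estimate \cite{bombieri} (see also \cite[Section 1]{tz}), the number of non-exceptional members with $\beta>\sigma$ is at most $c_2\lambda T^{c_3(1-\sigma)}$, where $c_2,c_3$ are absolute. Partial summation bounds the sum by $c_4\lambda\exp(-c_5\log X/\log T)$ with absolute $c_4,c_5>0$. Finally, $\log X/\log T=D/160$ is large.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $G\in\Q_p[t]$ be non-zero of degree at most $d$, and let $\omega>0$. The set of $t\in\Z_p$ with $|G(t)|_p\le\omega\|G\|_p$ lies in at most $d$ residue classes modulo a power $p^b\ge\omega^{-1/d}$.
\end{lemma}

\begin{proof}
We may assume that $\omega<1$. For $t\in\Z_p$, the ratio $|G(t)|_p/\|G\|_p$ is the product of $|t-\zeta|_p$ over the roots $\zeta$ of $G$ with $|\zeta|_p\le1$. If it is at most $\omega$, then $t$ is within $\omega^{1/d}$ of one of these roots.
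\end{proof}

We detect small fractional parts with a power of the Fej\'er kernel. Let $\delta_1,\ldots,\delta_l$ be as in Theorem \ref{th:box}, and fix $\eta>0$ small in terms of $d$ and $l$. Put
\[
P=N^\eta,\qquad J=\lceil1/\eta\rceil,\qquad H_i=\lceil P/\delta_i\rceil,\qquad K=H_1\cdots H_l\ll N^{1/(3d^2)+l\eta},
\]
and
\[
\Psi(y)=\prod_{i=1}^l\Bigl(\frac{\sin\pi H_iy_i}{H_i\sin\pi y_i}\Bigr)^{2J}=\sum_{\xi\in\Z^l}\nu(\xi)e(\xi\cdot y).
\]
The $\nu(\xi)$ are non-negative and have sum $1$. They are supported in the box $\cB=\prod_i[-JH_i,JH_i]$, which contains $O(K)$ integer points. Moreover $0\le\Psi\le1$, and
\begin{equation}\label{eq:psi}
\Psi(y)\le N^{-2}\quad\text{if }\|y_i\|>\delta_i\text{ for some }i.
\end{equation}

\section{A Weyl-type estimate}\label{sec:weyl}

The point of the next result is that the threshold $X^{-\tau}$ does not involve $q$, even though $q$ may be much larger than $X^\tau$.

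\begin{theorem}\label{th:weyl}
Let $q\le X^{3/(Dd)}$, let $f=\sum_{j\le d}\alpha_jx^j\in\R[x]$, and suppose that $|E(f)|\ge X^{-\tau}$. Then there are a positive integer $s\le Q$ and $R\in s^{-1}\Z[x]+\Q$ with $[f-R]_X\le Q$. If $f\in\cH$ and $(\mathrm C_1)$ holds, then we may take $R\in\cH_\Q$.
\end{theorem}

\begin{proof}
Put $V=X^{4/(Dd)}$ and $U=V^{4d}$. Then $Q=U^2$ and $qX^{3\tau}\le V^{4/5}$.

\textbf{Step 1: Decomposition.} The hypothesis gives
\[
\Bigl|\sum_{\substack{X/2<n\le X\\ n\equiv r\ (\mathrm{mod}\ q)}}\Lambda(n)e(f(n))\Bigr|\gg X^{1-\tau}/q .
\]
Heath-Brown's identity \cite{hb} writes $\Lambda$ on $[1,X]$ as a bounded combination of convolutions of at most six factors. Each factor is $1$, $\log$, or the M\"obius function restricted to $[1,X^{1/3}]$. Split each variable into ranges $(M_i/2,M_i]$, where $M_i/X^{1/3}$ is an integral power of $2$. One of the resulting sums is $\gg X^{1-\tau-\epsilon}/q$.

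We claim that there are $M,L$ with $ML\asymp X$ and $M\ll LV^4$, an integer $0\le c\le M$, and a set of integers $\cM\subset[1,M]\setminus\{c\}$ with $|\cM|\ge MV^{-4/5}$, such that for all $m\in\cM$,
\begin{equation}\label{eq:inner}
\Bigl|\sum_ne(f(mn)-f(cn))\Bigr|\gg X^{-a\tau-\epsilon}L/q .
\end{equation}
Here $n$ runs over a residue class modulo $q$ in a subinterval of $[1,L]$, both depending on $m$, and $a\in\{1,2\}$.

\textit{Case 1: some $M_i$ lies in $[V,X^{1/3}]$.} Put $M=M_i$ and $L=2X/M$. Call this variable $m$, and call the product of the others $n$. Cauchy's inequality in $n$ gives
\[
\sum_{\substack{m,m'\le M\\ m\equiv m'\ (\mathrm{mod}\ q)}}\Bigl|\sum_ne(f(mn)-f(m'n))\Bigr|\gg X^{-2\tau-\epsilon}\,\frac{M^2}q\cdot\frac Lq,
\]
with inner sums of the stated form. There are $O(M^2/q)$ pairs, and each inner sum is $O(L/q)$. So \eqref{eq:inner} holds with $a=2$ and $c=m'$ for $\gg X^{-2\tau-\epsilon}M^2/q$ pairs. The claim follows on fixing a popular $m'$ and discarding $m=m'$.

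\textit{Case 2: no $M_i$ lies in $[V,X^{1/3}]$.} At most two variables exceed $X^{1/3}$, and these carry the weight $1$ or $\log$. All the others are below $V$. Hence $L=\max M_i\gg X^{1/2}V^{-2}$. Call the corresponding variable $n$, and call the product of the others $m$, so that $m\le M=2X/L$. After a logarithm is removed by partial summation, the claim follows with $a=1$ and $c=0$.

\textbf{Step 2: Approximations for each $m$.} The sum in \eqref{eq:inner} is a difference of two sums over $n=n_0+qt$ with $-q<n_0\le0$ and $1\le t\le L'$, where $L'\ll L/q$. One of them satisfies the same lower bound, and then $L'\ge L/V$.

In Case 1 we have $L'\ge X^{2/3-4/(Dd)}$, while $2\tau d(d-1)=2/3-1/(15d)$. In Case 2 we have $L'\ge X^{2/5}$, while $\tau d(d-1)<1/3$. So Lemma \ref{lem:weyl} applies in both cases. It gives $s'\le V^d$ such that $s'$ times the coefficient of $t^j$ is within $V^{2d}L^{-j}$ of an integer, for $1\le j\le d$. Substitute $t=(n-n_0)/q$ and put $s_m=s'q^d$. We obtain
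\begin{equation}\label{eq:sm}
s_m\le U,\qquad\|s_m\alpha_j(m^j-c^j)\|\le UL^{-j}\qquad(m\in\cM,\ 1\le j\le d).
\end{equation}

\textbf{Step 3: The approximations agree.} We use a collinearity argument of a familiar type (compare \cite{bakerp}). Fix $j$. Let $n_m=s_m(m^j-c^j)\ne0$, and let $b_m$ be the integer nearest to $n_m\alpha_j$. The points $(n_m,b_m)$, of which at least $|\cM|/U$ are distinct, lie in the parallelogram
\[
|x|\le UM^j,\qquad|\alpha_jx-y|\le UL^{-j},
\]
whose area is $4U^2(M/L)^j$. A symmetric convex set containing two independent integer points has area at least $2$, and its number of integer points is at most a constant times its area. If $M\le X^{1/3}$, our area is $o(1)$. If $M>X^{1/3}$, it is $O(U^3)$, whereas $|\cM|/U\ge X^{1/3}U^{-2}$ is much larger. In either case the points lie on one line through the origin.

Thus $b_m/n_m$ is a reduced fraction $a_j/q_j$ independent of $m$, and
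\begin{equation}\label{eq:div}
q_j\mid s_m(m^j-c^j)\qquad(m\in\cM).
\end{equation}
Some $m\in\cM$ has $|m-c|\ge M/V$, and then $|n_m|\ge(M/V)^j$. Hence $|\alpha_j-a_j/q_j|\ll UV^dX^{-j}$. So $R=\sum_{j\ge1}(a_j/q_j)x^j$ satisfies $[f-R]_X\le Q$.

\textbf{Step 4: The common denominator.} Let $s=\lcm(q_1,\ldots,q_d)$, so that $s\le X^{O(1)}$. If $M<V$, we are in Case 2, and \eqref{eq:div} gives $s\mid s_mm^d$. Hence $s\le Q$.

Now let $M\ge V$. By the divisor bound, $s/(s,s_m)$ takes the same value $u$ for $\gg|\cM|X^{-\epsilon}$ elements $m$. For each $p\mid u$, choose $j$ such that $q_j$ and $s$ are divisible by the same power of $p$. By \eqref{eq:div}, the $p$-part of $u$ divides $m^j-c^j$ for all these $m$. Lemma \ref{lem:sub} now confines them to $O(X^\epsilon)$ classes modulo an integer $u^*\ge u^{1/d}$. Therefore
\[
MV^{-4/5}\ll X^\epsilon(M/u^*+1).
\]
Since $M\ge V$, this forces $u^*\le V$. Thus $s\le Uu\le UV^d\le Q$.

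Finally, suppose that $f\in\cH$. The space $\cH+\R$ is cut out by finitely many integer linear forms in the coefficients of $x,\ldots,x^d$. The value of such a form at $R$ lies in $s^{-1}\Z$ and is $O(Q/X)$, so it is zero. Hence $R\in\cH_\Q$ after a rational constant is added.
\end{proof}

\section{A major arc estimate}\label{sec:major}

In this section $8\mid q$, $q\le Q$ and $r=r_q$. We consider polynomials of degree at most $d$ of the form
\begin{equation}\label{eq:maj}
f=R+B,\qquad R\in s^{-1}\Z[x]+\Q,\qquad s\le Q,\qquad[B]_X\le Q .
\end{equation}
Let $\psi_p$ be the standard additive character of $\Q_p$, so that $e(y)=\prod_p\psi_p(y)$ for $y\in\Q$. For a primitive character $\chi$, view its $p$-component $\chi_p$ as a character of $\Z_p^\times$. Let $I_p$ be the mean of $\psi_p(R(x))\overline{\chi_p}(x)$ over the $x\in\Z_p^\times$ with $x\equiv r\pmod{q\Z_p}$. Put
\[
I_\infty=\frac2X\int_{X/2}^Xe(B(y))\,y^{\rho-1}\,dy,\qquad I(\chi,\rho)=I_\infty\prod_pI_p .
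\]
Clearly $|I(\chi,\rho)|\le(X/2)^{\beta-1}$ when $\beta\le1$.

\begin{lemma}\label{lem:explicit}
We have $E(f)=I(1,1)-\sum_{(\chi,\rho)\in\mathcal Z}I(\chi,\rho)+O(Q^{-1})$.
\end{lemma}

\begin{proof}
Expand $\varphi(q)e(R(n))1_{n\equiv r\,(q)}$ in characters modulo $qs$. By the Chinese remainder theorem, the coefficient of the character induced by $\chi$ is $\prod_pI_p$. This product vanishes if the conductor of $\chi$ does not divide $qs$. Now apply partial summation and the explicit formula truncated at height $T$ (see \cite[Chapter 5]{ik}). The truncation, the prime powers and the zeros with $\beta\le1/2$ contribute
\[
\ll qs\,Q\,(T^{-1}+TX^{-1/2})\log^2X\ll Q^{-1}.\qedhere
\]
\end{proof}

Let $U_p=1+p\Z_p$ for odd $p$, and $U_2=1+8\Z_2$. Choose $c_p\in\Q_p$ with $\overline{\chi_p}(x)=\psi_p(c_p\log x)$ on $U_p$. We take $c_p=0$ if $\chi_p$ is trivial on $U_p$, which is always so when $\chi$ is real. Otherwise $|c_p|_p$ is the conductor of $\chi_p$, and is at least $p^2$. Define
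\[
G_p(t)=G_{R,q}(t)+qc_p,\qquad s_p=\max(1,\|G_p\|_p),
\]
and
\begin{align*}
Z_p&=\{t\in\Z_p:|G_p^{(j)}(t)|_p\le s_p^{1/D}\text{ for }0\le j\le D\},\\
Z_p^+&=\{t\in\Z_p:|G_p^{(D)}(t)|_p\le s_p^{1/D}\}.
\end{align*}
We write $\meas$ for the Haar probability measure.

\begin{lemma}\label{lem:local}
Let $s_p=p^a>1$. The following hold with constants depending only on $d$.
\begin{enumerate}
\item[(a)] If $a<4D^2$, then $I_p\ll s_p^{-1/(8D^2)}$.
\item[(b)] If $a\ge4D^2$, then $I_p\ll s_p^{-1/(8D^2)}+\meas Z_p$.
\item[(c)] If $Z_p\ne\emptyset$, then $\meas Z_p^+\ll s_p^{-(1-1/D)/d}$.
\end{enumerate}
Moreover, $I_\infty\ll X^{\beta-1}(1+[B]_X)^{-1/(d+1)}$ for $1/2<\beta\le1$, uniformly in $\gamma$.
\end{lemma}

\begin{proof}
Write $x=r+qt$. Then $t$ runs over $\Z_p$, with one class modulo $p$ omitted if $p\nmid q$. On a class $t_0+p^b\Z_p$ with $b\ge1$, the integrand is a constant times $\psi_p(\Phi(t))$, where
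\[
\Phi(t)=R(x)-R(x_0)+c_p\log(x/x_0),\qquad\Phi'(t)=G_p(t)/x,\qquad x_0=r+qt_0 .
\]
The integral over this class vanishes provided that
\begin{equation}\label{eq:vanish}
|G_p(t_0)|_p>p^b,\qquad\frac{G_p(t_0+p^by)}{G_p(t_0)}=1+\sum_{i\ge1}a_iy^i,\qquad|a_i|_p\le|2|_p\,p^{-i}.
\end{equation}
Indeed, $x_0/x$ has an expansion of the same form. Hence
\[
\Phi(t_0+p^by)=\frac{p^bG_p(t_0)}{x_0}\Bigl(y+\sum_{i\ge1}\frac{a_i'}{i+1}y^{i+1}\Bigr),\qquad\Bigl|\frac{a_i'}{i+1}\Bigr|_p<1 .
\]
The bracket is an isometry of $\Z_p$, so it preserves measure, and the factor in front of it is not in $\Z_p$.

(a) We may assume that $p>2d+2$, and it suffices to show that $I_p\ll p^{-1/2}$. If $a\ge2$, then $|G_p(t_0)|_p=s_p$ outside at most $d$ classes modulo $p$, and for such $t_0$ condition \eqref{eq:vanish} holds with $b=1$.

Let $a=1$ and $p\nmid q$. Then $\|xR'+c_p\|_p=p$, which forces $c_p=0$. So $\chi_p$ is a character modulo $p$, and $p(R-R(0))$ reduces modulo $p$ to a non-constant polynomial. Weil's bound for mixed sums applies.

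Let $a=1$ and $p\mid q$. We may then use $\Phi$, with $t_0=0$, on all of $\Z_p$. The series $p\Phi'=pG_p/(r+qt)$ is congruent to $pG_p/r$ modulo $p$, and for $i>d$ its coefficient of $t^i$ is divisible by $p^{i-d}$. Since $p>2d+2$, it follows that $p\Phi$ is congruent modulo $p$ to a non-constant polynomial of degree at most $d+1$. Weil's bound applies again.

(b) Put $b=\lfloor a/(4D^2)\rfloor\ge a/(8D^2)$. The points of $\Z_p$ within $p^{-b}$ of a root of $G_p$ form at most $d$ classes modulo $p^b$, and they contribute $O(p^{-b})$. For any other $t_0$, factoring $G_p$ shows that the coefficient of $y^j$ in $G_p(t_0+y)/G_p(t_0)$ has absolute value at most $p^{bj-1}$ for $j\ge1$. If $|G_p(t_0)|_p>p^{b+1}$, then \eqref{eq:vanish} holds with $b+1$ in place of $b$. Otherwise $|G_p^{(j)}(t_0)|_p\le p^{b+1+bD}\le s_p^{1/D}$ for $j\le D$, so that $t_0\in Z_p$.

(c) Taylor expansion at a point of $Z_p$ gives $s_p\le d!\max(s_p^{1/D},\|G_p^{(D)}\|_p)$. Thus either $s_p\ll1$ or $\|G_p^{(D)}\|_p\gg s_p$. In the latter case we apply Lemma \ref{lem:sub} to $G_p^{(D)}$.

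For $I_\infty$, substitute $y=Xe^w$ and write $B=\sum b_jx^j$. For $i\ge2$, the $i$-th derivative of the phase is $\sum_{j\ge1}j^ib_jX^je^{jw}$. By the Vandermonde determinant, at every point one of the derivatives of order $2,\ldots,d+1$ is $\gg[B]_X$. These derivatives are polynomials in $e^w$, so the range splits into $O(1)$ intervals on each of which a single derivative is this large. Van der Corput's lemma gives the bound.
\end{proof}

\section{The one-dimensional case}\label{sec:one}

Condition $(\mathrm C_1)$ does not provide a common root of the $h_j$, so we treat it separately. The argument is that of \cite[Section 6]{ls}, with Theorem \ref{th:weyl} as the input.

\begin{proof}[Proof of Theorem \ref{th:main} for $l=1$]
Let $v\in\cH$ and $\delta_1=N^{-1/(3d^2)}$. Suppose that $\|v(p)\|>\delta_1$ for all primes $p\le N$. Take $X=N$ and $q=1$. By \eqref{eq:psi}, we have $\sum_\xi\nu(\xi)E(\xi v)\ll N^{-2}$. Since $\Psi\ge0$, the largest coefficient is $\nu(0)$, so $\nu(0)E(0)\gg1/K$. Hence $|E(\xi v)|\gg1/K$ for some integer $0<|\xi|\ll K$.

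As $\tau>1/(3d^2)$, Theorem \ref{th:weyl} gives $\xi v=R+B$ as in \eqref{eq:maj}, with $R\in\cH_\Q$. The integer combinations of the $h_j$ have finite index in the lattice $\cH_\Q\cap(\Z[x]+\Q)$. Thus $R/\xi=g/u$, where $g$ is such a combination and $1\le u\le Q^2$. By $(\mathrm C_1)$ and Linnik's theorem, there is a prime $p\le N^{1/2}$ with $u\mid g(p)$. Now \eqref{eq:small} gives $\|v(p)\|\le|B(p)|\ll QN^{-1/2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $0<\theta<\theta_l$, $v\in\cH$ and $H=\lfloor N^\theta\rfloor$. For large $N$, some prime $p\le N$ has $\|H^iv(p)\|\le1/(2H)$ for $0\le i<l$. Since $\|Hy\|=H\|y\|$ whenever $\|y\|\le1/(2H)$, it follows that $\|v(p)\|\le H^{-l}$. Hence $\theta_1\ge l\theta$.

Now let $v=\sum\alpha_jh_j$, with $(\alpha_j)$ uniformly distributed in $[0,1]^k$. If $p$ is not a common root, then $v(p)$ is uniformly distributed modulo $1$. So with positive probability $\|v(p)\|>1/(4N)$ for all $p\le N$.
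\end{proof}

\section{The general case}\label{sec:gen}

We now prove Theorem \ref{th:box}. For $\xi\in\Z^l$, put $f_\xi=\sum_i\xi_iv_i\in\cH$. A \textit{pair} is an element $\pi=(\xi,R)$ of the group $\Z^l\times\cH_\Q$. Its \textit{remainder} is $B=f_\xi-R$.

\subsection{The choice of a progression}
For $q\ge1$ and $0<X\le N$, let $m(q,X)$ be the number of $\xi$ in the dilated box $P\cB$ that belong to a pair with $\sigma_q(R)=1$ and $[B]_X\le1$. Define $m^+(q,X)$ in the same way, with $\sigma_q^+$ in place of $\sigma_q$. Both counts are at least $1$. Neither decreases when $q$ is replaced by a multiple or $X$ is reduced. Put
\[
F(q,X)=m(q,X)\,m^+(q,X)\,q^{-\kappa}(X/N)^{\kappa'},\qquad\kappa=\frac D{4d},\quad\kappa'=\frac4{5d},
\]
and choose $(q_0,X_0)$ with $F(q_0,X_0)\ge\frac12\sup F$. Since $F(1,N)\ge1$ and $\eta$ is small,
\[
q_0^\kappa(N/X_0)^{\kappa'}\ll(KP^l)^2\ll N^{0.67/d^2}.
\]
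We shall work with $q=Wq_0$ and $X=X_0/W'$, for fixed positive integers $W$ and $W'$. Then $F(q,X)\gg\sup F$, and
\begin{equation}\label{eq:sizes}
X\ge N^{1-0.85/d},\qquad q\le X^{3/(Dd)},\qquad X^{-\tau}\le\frac1{KP}.
\end{equation}
The last inequality holds for small $\eta$ because $\tau(1-0.85/d)>1/(3d^2)$.

\begin{lemma}\label{lem:pack}
Let $u\ge1$ be an integer and let $1\le Y\le X^{1/5}$. Consider two non-empty families of pairs, of sizes $n$ and $n^+$, all satisfying $\xi\in P\cB$, $\sigma_q(R)\le X^{1/5}$ and $[B]_X\le Y$. Suppose that
\begin{enumerate}
\item[(a)] in the first family $\sigma_{qu}(R)=1$, and any two members have $\sigma_q(R_1-R_2)>1$ or $[B_1-B_2]_X>2$;
\item[(b)] in the second family $\sigma^+_{qu}(R)=1$, and any two members have $\sigma_q^+(R_1-R_2)>1$.
\end{enumerate}
Then $nn^+\ll u^\kappa Y^{\kappa'}$, with a constant depending only on $l$, $W$ and $W'$.
\end{lemma}

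\begin{proof}
For each vector counted by $m(q,X)$, fix a pair that witnesses this. Add these pairs to the members of the first family. We claim that the $n\,m(q,X)$ sums have distinct first components.

If two of them have the same first component, then their difference $(0,S)$ has remainder $-S$. Hence $[S]_X\le4Y$, and also $\sigma_q(S)\le X^{2/5}$. By Lemma \ref{lem:den}(b), $S$ is constant. The two members of the family involved therefore have $\sigma_q(R_1-R_2)=1$ and $[B_1-B_2]_X\le2$. By (a) they coincide, and the claim follows.

The first components lie in $2P\cB$, which is covered by $4^l$ translates of $\frac12P\cB$. Take the translate containing the most, and subtract one of its sums from all of them. The differences have $\xi\in P\cB$, $\sigma_{qu}(R)=1$ and $[B]_X\le4Y$. Since $[B]_{X/(4Y)}\le[B]_X/(4Y)$, we get
\[
m(qu,X/(4Y))\ge4^{-l}n\,m(q,X).
\]
The same argument, with the last assertion of Lemma \ref{lem:den}(b), gives
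\[
m^+(qu,X/(4Y))\ge4^{-l}n^+m^+(q,X).
\]
The lemma now follows from $F(qu,X/(4Y))\ll F(q,X)$.
\end{proof}

The \textit{height} of a pair is $\sigma_q(R)(1+[B]_X)$. Our choice of progression produces a gap in the possible heights.

\begin{lemma}\label{lem:gap}
We may fix $W$ and $W'$, with $8\mid W$, so that the following holds. If a pair with $\xi\in2\cB$ has height at most $P^{1/3}$, then $\sigma_q(R)=1$, $[B]_X\le1/500$, and $R(n)\in\Z$ for all $n\equiv r_q\pmod q$.
\end{lemma}

\begin{proof}
Call the pair $\pi$, and put $s=\sigma_{q_0}(R)$ and $Y=[B]_{X_0}$. Whatever the fixed values of $W$ and $W'$, Lemma \ref{lem:den}(a) gives $s(1+Y)\le P^{1/2}$ for large $N$. We apply Lemma \ref{lem:pack} at $(q_0,X_0)$, with the zero pair as the second family.

If $sY>2$, take the pairs $js\pi$ with $0\le j<P^{1/2}/2$, and $u=1$. Their remainders have size at most $P$. We obtain $P^{1/2}\ll P^{\kappa'}$, which is false. Hence $sY\le2$.

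Next take the pairs $j\pi$ with $0\le j<s$, and $u=s$. We obtain $s\ll s^\kappa$. So $s\le C$, where the integer $C$ depends only on $l$. By Lemma \ref{lem:den}(a) and (c), the choice $W=d!\,C!$ and $W'=1000$ works.
\end{proof}

From now on $q$ and $X$ are fixed in this way, and $r=r_q$. The next lemma is a short form of Maynard's expansion argument \cite[Section 7]{maynard}.

\begin{lemma}\label{lem:few}
Let $P^{1/10}\le H\le X^{1/10}$. Among the pairs with $\xi\in2\cB$, $\sigma_q(R)\le H$ and $[B]_X\le H$, the number $\sigma_q(R)$ takes $O(H^{3/d^2}X^\epsilon)$ values.
\end{lemma}

\begin{proof}
Let $g_1,g_2$ be torsion elements of an abelian group, and let $u$ be the least common multiple of their orders. Then $g_1+cg_2$ has order $u$ provided that $c$ avoids at most one class modulo each prime dividing $u$. By Legendre's sieve, there is such a $c$ with $1\le c\ll u^\epsilon$.

Let $n=\lfloor\log X/(4\log H)\rfloor$. Then $\log X/(8\log H)\le n\ll1$. Given $n$ values of $\sigma_q(R)$, let $u\le X^{1/4}$ be their least common multiple. By the preceding remark, some combination of corresponding pairs has
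\[
\xi\in X^\epsilon\cB,\qquad\sigma_q(R)=u,\qquad[B]_X\ll HX^\epsilon .
\]
By Lemma \ref{lem:den}(b), two such combinations with the same $\xi$ have the same $u$. So there are $O(KX^\epsilon)$ possible values of $u$, and each arises from $O(X^\epsilon)$ tuples of values. The number of values is therefore $\ll K^{1/n}X^\epsilon$. Since $K\le X^{0.35/d^2}$, the lemma follows.
\end{proof}

\subsection{Summing over the frequencies}
For integer points $\xi,\xi'\in\cB$, write $\xi\sim\xi'$ if some pair $(\xi-\xi',R)$ has height at most $P^{1/3}$. By Lemma \ref{lem:gap}, this is an equivalence relation. Let $\cC$ be a class of largest $\nu$-mass, and let $w$ be this mass. Then $w\gg1/K$. Fix $\xi_0\in\cC$.

Call $\xi\in\cB$ \textit{major} if $f_{\xi-\xi_0}$ has a decomposition \eqref{eq:maj} with $R\in\cH_\Q$, and fix one such decomposition $R_\xi+B_\xi$. By Lemma \ref{lem:den}(b), every $\xi\in\cC$ is major, with $s=d!\,q^{d+1}$. For these we use the decomposition given by Lemma \ref{lem:gap}. Theorem \ref{th:weyl} and \eqref{eq:sizes} show that
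\begin{equation}\label{eq:minor}
|E(f_{\xi-\xi_0})|\ll w/P\quad\text{if $\xi$ is not major.}
\end{equation}

Let $(\chi,\rho)$ be either $(1,1)$ or a member of $\mathcal Z$. For major $\xi$, let $I_\xi(\chi,\rho)$, $G_p$ and $s_p$ be as in Section \ref{sec:major}, and put
\[
s(\xi)=\prod_ps_p,\qquad H(\xi)=s(\xi)(1+[B_\xi]_X).
\]
We have $H(\xi)\le2Q^2T\le X^{1/100}$. The numbers $c_p$ do not depend on $\xi$, so
\begin{equation}\label{eq:ultra}
\sigma_q(R_\xi-R_{\xi'})\mid\lcm(s(\xi),s(\xi')),\qquad s(\xi')\mid\lcm(s(\xi),\sigma_q(R_\xi-R_{\xi'})).
\end{equation}
It follows that
\begin{equation}\label{eq:two}
H(\xi)H(\xi')>P^{1/3}\quad\text{if }\xi\not\sim\xi'.
\end{equation}
If $\chi$ is real, then every $c_p$ is $0$. In that case $H(\xi)$ is the height of $(\xi-\xi_0,R_\xi)$, and it exceeds $P^{1/3}$ for $\xi\notin\cC$.

\begin{proposition}\label{prop:key}
Let $\cF$ be a set of pairwise inequivalent major vectors, all with $H(\xi)\ge P^{1/6}$. Then
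\[
\sum_{\xi\in\cF}|I_\xi(\chi,\rho)|\ll X^{\beta-1}P^{-1/(50d)}.
\]
\end{proposition}

\begin{proof}
It suffices to treat the $\xi$ with $H\le H(\xi)<2H$, where $H\ge P^{1/6}$, and to bound their contribution by $X^{\beta-1+\epsilon}H^{-1/(7d)}$. Fix one such $\xi$, and apply Lemma \ref{lem:few}, with $4H^2$ in place of $H$, to its differences with the others. By \eqref{eq:ultra} and the divisor bound, $s(\xi)$ takes $O(H^{6/d^2}X^\epsilon)$ values. So we may assume that $s(\xi)=s$ is fixed and that $Y\le1+[B_\xi]_X<2Y$, where $Y\ge1$ and $sY\asymp H$. We must then prove the bound $X^{\beta-1+\epsilon}(sY)^{-1/(6d)}$.

Multiplying the estimates of Lemma \ref{lem:local}, we obtain
\begin{equation}\label{eq:prod}
|I_\xi(\chi,\rho)|\ll X^{\beta-1+\epsilon}\,Y^{-1/(d+1)}\sum_{s=u_1u_2}u_1^{-1/(8D^2)}\meas Z(\xi).
\end{equation}
Here $Z(\xi)=\prod_{p\mid u_2}Z_p$. The sum is over the $O(X^\epsilon)$ factorizations into coprime integers in which every prime dividing $u_2$ does so to a power at least $4D^2$. Fix a factorization, and discard the $\xi$ for which $Z(\xi)$ is empty.

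Sort the remaining $\xi$ into groups, placing $\xi$ and $\xi'$ together when $\sigma_q^+(R_\xi-R_{\xi'})=1$. Let $n^+$ be the number of groups. Let $n$ be the largest number of $\xi$ in one group whose sets $Z(\xi)$ have a point in common. Within a group, the polynomials $G_p^{(D)}$ differ by elements of $\Z[t]$, so the sets $Z_p^+$ are the same for all members. Lemma \ref{lem:local}(c) therefore gives
\begin{equation}\label{eq:meas}
\sum_\xi\meas Z(\xi)\ll X^\epsilon\,nn^+u_2^{-(1-1/D)/d}.
\end{equation}

To bound $nn^+$, put
\[
u=d!\,u_1\prod_{p^a\|u_2}p^{\lceil a/D\rceil}\ll u_1u_2^{2/D}.
\]
For any two of our vectors, $\sigma_q(R_\xi-R_{\xi'})$ divides $s$, and $s$ divides $u^D$. Hence $\sigma^+_{qu}(R_\xi-R_{\xi'})=1$.

Now let $\xi$ and $\xi'$ be two of the $n$ vectors with a common point, let $p\mid u_2$, and let $G$ be the difference of their polynomials $G_p$. At the common point, the derivatives of $G$ of order less than $D$ have $p$-adic absolute value at most $s_p^{1/D}$. Also $\|G^{(D)}\|_p\le1$. Taylor's formula gives $\|d!\,G\|_p\le s_p^{1/D}$. Thus $\sigma_q(R_\xi-R_{\xi'})\mid u$, and so $\sigma_{qu}(R_\xi-R_{\xi'})=1$.

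As the first family in Lemma \ref{lem:pack}, take the differences between the pairs attached to these $n$ vectors and a fixed one of them. The separation required in (a) holds because the vectors are inequivalent. Form the second family in the same way from one representative of each group. All remainders have size at most $4Y$, so
\[
nn^+\ll u_1^\kappa u_2^{2\kappa/D}Y^{\kappa'}.
\]
We insert this and \eqref{eq:meas} into \eqref{eq:prod}. The resulting exponents of $u_1$, $u_2$ and $Y$ are
\[
\frac D{4d}-\frac1{8D^2},\qquad\frac1{2d}-\frac{1-1/D}d,\qquad\frac4{5d}-\frac1{d+1}.
\]
For large $d$, each of them is at most $-1/(6d)$.
\end{proof}

\subsection{Completion of the proof}
Consider
\begin{align*}
S&=\sum_\xi\nu(\xi)E(f_{\xi-\xi_0})\\
&=\frac{2\varphi(q)}X\sum_{\substack{X/2<p\le X\\ p\equiv r\ (\mathrm{mod}\ q)}}(\log p)\,\Psi(v_1(p),\ldots,v_l(p))\,e(-f_{\xi_0}(p)).
\end{align*}
By \eqref{eq:minor} and Lemma \ref{lem:explicit},
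\begin{equation}\label{eq:S}
S=\sum_{\xi\text{ major}}\nu(\xi)\Bigl(I_\xi(1,1)-\sum_{(\chi,\rho)\in\mathcal Z}I_\xi(\chi,\rho)\Bigr)+O(w/P).
\end{equation}
For fixed $(\chi,\rho)$, choose in each class that contains a major vector one with $|I_\xi(\chi,\rho)|$ maximal. That class contributes at most $w|I_\xi(\chi,\rho)|$ in absolute value.

\textit{The non-exceptional zeros.} By \eqref{eq:two}, at most one of the chosen vectors has $H(\xi)<P^{1/6}$. We use the trivial bound for it and Proposition \ref{prop:key} for the rest. For large $N$, the zero $\rho$ thus contributes at most $2w(X/2)^{\beta-1}$. By Lemma \ref{lem:zeros}, these zeros together contribute at most $\lambda w/8$.

\textit{The pole and the exceptional zero.} Here the character is real, so by Proposition \ref{prop:key} the classes other than $\cC$ contribute $O(wP^{-1/(50d)})$. For $\xi\in\cC$ we have $e(R_\xi(n))=1$ on the progression. Hence
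\[
I_\xi(1,1)-I_\xi(\chi_1,\beta_1)=\frac2X\int_{X/2}^Xe(B_\xi(y))\,(1-\vartheta y^{\beta_1-1})\,dy,
\]
where $\vartheta\in[-1,1]$ is a mean value of $\chi_1$. If there is no exceptional zero, the terms involving $\beta_1$ are omitted. In either case the weight in the integral is at least $\lambda/2$, since $y\ge T$. By \eqref{eq:small} and Lemma \ref{lem:gap}, the real part of $e(B_\xi(y))$ is at least $1/2$. The class $\cC$ therefore contributes at least $\lambda w/4$ to the real part of \eqref{eq:S}.

Since $\lambda\gg X^{-\epsilon}$, the error terms are $o(\lambda w)$. We conclude that
\[
|S|\ge\lambda w/10\gg X^{-\epsilon}/K .
\]
On the other hand, let $\mathcal N$ be the number of primes $p\le X$ with $\|v_i(p)\|\le\delta_i$ for all $i$. By \eqref{eq:psi}, we have $|S|\ll(\mathcal N+1)\,qX^{-1}\log X$. Together with \eqref{eq:sizes}, this gives
\[
\mathcal N+1\gg\frac{X^{1-\epsilon}}{qK}\ge N^{1-0.9/d}.
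\]
Hence $\mathcal N\ge N^{1-1/d}$ for large $N$. This proves Theorem \ref{th:box}, and with it Theorem \ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{baker} R. C. Baker, \textit{Small fractional parts of polynomials}, Funct. Approx. Comment. Math. \textbf{55} (2016), 131--137.

\bibitem{bakerp} R. C. Baker, \textit{Fractional parts of polynomials over the primes}, Mathematika \textbf{63} (2017), 715--733; part II, ibid. \textbf{64} (2018), 742--769.

\bibitem{bombieri} E. Bombieri, \textit{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque \textbf{18}, 2nd ed., 1987.

\bibitem{green} B. Green, \textit{On S\'ark\"ozy's theorem for shifted primes}, arXiv:2206.08001.

\bibitem{hb} D. R. Heath-Brown, \textit{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

\bibitem{hu} X. Hu, \textit{Improved Weyl bounds on short intervals}, arXiv:2609.02478.

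\bibitem{ik} H. Iwaniec and E. Kowalski, \textit{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{lau} C. F. Lau, \textit{Simultaneously small fractional parts of polynomials}, arXiv:2407.01611.

\bibitem{ls} T. H. L\^e and C. V. Spencer, \textit{Intersective polynomials and Diophantine approximation, II}, arXiv:1309.2259.

\bibitem{lr} N. Lyall and A. Rice, \textit{A quantitative result on Diophantine approximation for intersective polynomials}, Integers \textbf{15A} (2015), A12.

\bibitem{maynard} J. Maynard, \textit{Simultaneous small fractional parts of polynomials}, Geom. Funct. Anal. \textbf{31} (2021), 150--179.

\bibitem{openai} OpenAI, \textit{A power saving for polynomial differences at prime arguments}, preprint, October 2026, github.com/openai/math.

\bibitem{schmidt} W. M. Schmidt, \textit{Small fractional parts of polynomials}, CBMS Regional Conference Series \textbf{32}, Amer. Math. Soc., 1977.

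\bibitem{tz} J. Thorner and A. Zaman, \textit{An explicit version of Bombieri's log-free density estimate and S\'ark\"ozy's theorem for shifted primes}, arXiv:2208.11123.

\end{thebibliography}

\end{document}
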